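\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*),font=\upshape}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\X}{\mathfrak X}
\newcommand{\sR}{\mathsf R}
\newcommand{\sK}{\mathsf K}
\newcommand{\sH}{\mathsf H}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Gr}{Gr}
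\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nst}{nst}

\begin{document}

\title{Multivariate $P$- and $Q$-polynomial structures for parabolic orbits of subspaces and flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The shells of a Grassmann scheme are orbits of a maximal parabolic subgroup of $GL(N,q)$, and Zhu proved that the interior shells are trivariate $P$- and $Q$-polynomial.
We consider every orbit of every parabolic subgroup on subspaces or on partial flags, and attach a directed graph to it.
The association scheme on the orbit is commutative if and only if this graph has no directed path of length two, which is always the case for subspaces.
We prove that every such commutative scheme is both $M$-variate $P$-polynomial and $M$-variate $Q$-polynomial, where $M$ is the number of arrows, and we express its eigenmatrices as products of $q$-Hahn and $q$-Krawtchouk polynomials.
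Provided that certain blocks have dimension at least two, we determine all admissible monomial orders and show that no structure with fewer variables exists.
We also find the least number of variables for every interior shell.
Finally, the two structures are of polyhedral type $A_M$ exactly when the graph is a forest, and this gives polyhedral $A_M$-Leonard pairs for every $M$.
\end{abstract}

\section{Introduction}
An association scheme that is both $P$- and $Q$-polynomial has eigenmatrices given by orthogonal polynomials in one variable.
The Grassmann schemes and the bilinear forms schemes, with their $q$-Hahn and $q$-Krawtchouk polynomials, are basic examples; see Delsarte \cite{Del76,Del78} and Brouwer--Cohen--Neumaier \cite{BCN}.
It is natural to ask which homogeneous spaces of finite groups play the same role in several variables.

Bernard--Cramp\'e--Poulain d'Andecy--Vinet--Zaimi \cite{BCPVZ} defined bivariate polynomial schemes, and Bannai--Kurihara--Zhao--Zhu \cite{BKZZ} gave definitions for any number of variables and any monomial order.
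Both properties are known for nonbinary Johnson schemes and attenuated spaces \cite{BKZZ2,BKZZ}, and Kurihara \cite{Kur} recently obtained them for generalized Johnson schemes.
Higashitani--Kurihara \cite{HK} related imprimitivity to elimination orders.
For the connection with Leonard pairs of higher rank, see \cite{BKZZ2,IT}.

The closest earlier result is due to Zhu \cite[Theorems~4.1 and~5.6, Corollary~6.4]{Zhu}.
For $a\le N/2$ and $1\le i\le a-1$, the shell $X_i$ of the Grassmann scheme $\Gr_q(N,a)$, which consists of the vertices at distance $i$ from a fixed vertex, is trivariate $P$- and $Q$-polynomial with respect to two particular graded lexicographic orders, and it carries a polyhedral $A_3$-Leonard pair.
That proof uses the spherical functions that Dunkl \cite{Dunkl} computed for a maximal parabolic subgroup acting on subspaces.

In this paper we settle the question for an arbitrary parabolic subgroup of $GL(N,q)$ acting on an arbitrary orbit of flags.
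To the orbit we attach a directed graph $\Gamma$ with $M$ arrows, and we prove the following.
\begin{enumerate}
\item The scheme on the orbit is commutative if and only if $\Gamma$ has no directed path of length two (Theorem~\ref{thm:comm}). Its eigenmatrices then have a product formula (Theorem~\ref{thm:eigen}).
\item Whenever the scheme is commutative, it is $M$-variate $P$- and $Q$-polynomial on the lattice points of one polytope (Theorems~\ref{thm:P} and~\ref{thm:Q}).
\item If the orbit is thick, in the sense of Definition~\ref{def:thick}, then $M$ is the least possible number of variables, and our conditions on the monomial orders are necessary (Theorem~\ref{thm:sharp}).
\item The two structures are of polyhedral type $A_M$ if and only if $\Gamma$ is a forest (Theorem~\ref{thm:Leonard}).
\end{enumerate}
For an interior shell, $\Gamma$ is a path with three edges, and we recover the results of \cite{Zhu}.
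Statement (iii) matters because every commutative scheme of class $d$ is trivially $d$-variate \cite{BKZZ}.
For the shells we remove the thickness assumption: three variables are always needed, except that $X_1$ is bivariate $P$-polynomial (Corollary~\ref{cor:shell}).

Our method is to restrict the scheme to an affine chart of block matrices, where the Krein parameters are controlled by addition of matrices.
Several ingredients have precedents.
The orbits on pairs of subspaces are covered by the classifications of Magyar--Weyman--Zelevinsky \cite{MWZ} and Smirnov \cite{Smi}, and Watanabe \cite{Wat} studied schemes on the Borel orbits of a Grassmannian (see Remark~\ref{rem:Wat}).
For Ferrers shapes, our index polytopes and a product formula for the character sums of Lemma~\ref{lem:omega} occur in Thiem's supercharacter theory \cite{Thiem}.
Lemma~\ref{lem:rook}(ii) rests on minimal rank completion, as studied by Woerdeman \cite{Woe}.
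We include proofs of these facts in the form that we need.

Section~\ref{sec:orbits} determines the relations and the eigenmatrices, and Section~\ref{sec:def} collects the definitions and criteria for multivariate polynomial schemes.
Sections~\ref{sec:P} and~\ref{sec:Q} establish the two polynomial structures.
Section~\ref{sec:sharp} proves their optimality, and Section~\ref{sec:Leonard} treats Leonard pairs.

\section{Association schemes arising from parabolic orbits}\label{sec:orbits}
In this section, we decide when the scheme on a parabolic orbit is commutative and compute its eigenmatrices.

Let $V=\F_q^N$, and let $H\le GL(V)$ be the stabilizer of a flag $0=F_0\subset F_1\subset\dots\subset F_s=V$.
Let $x_0=(0=U_0\subset U_1\subset\dots\subset U_t=V)$ be a second flag, with stabilizer $H_0$ in $H$.
Put $X=Hx_0$, and let $\X$ be the scheme formed by the orbits of $H$ on $X\times X$.
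We assume $|X|>1$.
Since two flags have a common adapted basis, there are a set $C$ of pairs $c=(c_1,c_2)$ and a decomposition
\[
 V=\bigoplus_{c\in C}V_c,\qquad F_k=\bigoplus_{c_1\le k}V_c,\qquad U_l=\bigoplus_{c_2\le l}V_c,\qquad n_c:=\dim V_c\ge1 .
\]
We fix a basis of each $V_c$ and call $c_1$ the \emph{level} of $c$.
Let $\Gamma$ be the directed graph on $C$ with arrow set
\[
 \cE=\{(c,d)\in C\times C\mid d_1\le c_1,\ d_2>c_2\},\qquad M=|\cE| .
\]
An element of $H$ lies in $H_0$ exactly when its block $V_c\to V_d$ vanishes for every arrow $(c,d)$.
We write $e\ni c$ if $c$ is an end of the arrow $e$, and define
\[
 \cD=\Bigl\{\alpha\in\N^{\cE}\ \Big|\ \sum_{e\ni c}\alpha_e\le n_c\text{ for all }c\in C\Bigr\}.
\]
The unit vectors are denoted by $\epsilon_e$.
For $I\subseteq\cE$ put $\alpha(I)=\sum_{e\in I}\alpha_e$, and put $|\alpha|=\alpha(\cE)$.

\begin{theorem}\label{thm:comm}
The following are equivalent:
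\begin{enumerate}
\item $\X$ is commutative;
\item $\X$ is symmetric;
\item $\Gamma$ has no directed path of length two.
\end{enumerate}
When they hold, the relations of $\X$ are indexed by $\cD$.
\end{theorem}

\begin{remark}\label{rem:shell}
For two complete flags, (iii) says that their relative position avoids the pattern $321$.
For subspaces, that is, for $t=2$, it always holds, and $M=\binom{s+1}2$ if all $2s$ vertices are present.
The interior shell $X_i$ is the case $s=t=2$ with
\[
 n_{(1,1)}=a-i,\qquad n_{(1,2)}=n_{(2,1)}=i,\qquad n_{(2,2)}=N-a-i .
\]
Its arrows are $e_1=((1,1),(1,2))$, $e_2=((2,1),(2,2))$ and $e_3=((2,1),(1,2))$, and $\cD$ is the domain in \cite{Zhu}.
\end{remark}

\subsection{Relations on a fixed orbit}
From now on we assume (iii), except when proving that (i) implies it.
Let $C^+$ be the set of vertices without incoming arrows and let $C^-=C\setminus C^+$.
We call their elements \emph{sources} and \emph{sinks}, and put $V^\pm=\bigoplus_{c\in C^\pm}V_c$.
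Every arrow goes from a source to a sink.
Hence, within each of $C^+$ and $C^-$, the levels are distinct and $c_2$ is a weakly increasing function of $c_1$.
Order $\Pi=C^+\times C^-$ as a product of two chains:
\[
 (c,d)\preceq(c',d')\iff c_1\le c_1'\ \text{ and }\ d_1\ge d_1' .
\]
A pair $(c,d)$ above an arrow has $d_1\le c_1$, and a pair below an arrow has $d_2>c_2$.
Thus $\cE$ is \emph{convex}: a pair between two arrows is an arrow.
An arrow with $c_1=d_1$ is called a \emph{Grassmann arrow}, and the other arrows are called \emph{affine}.
Let $\Delta$ be the set of Grassmann arrows.
They are minimal in $\cE$, and no two of them share a vertex.

The blocks of a matrix in $\Hom(V^+,V^-)$ or $\Hom(V^-,V^+)$ are indexed by $\Pi$.
Let $\cT$ and $\cT^*$ be the respective subspaces of matrices supported on $\cE$, and let
\[
 B=H\cap\bigl(GL(V^+)\times GL(V^-)\bigr)\le H_0 .
\]
For $b\in B$ and $T\in\cT$, the block $f$ of $bTb^{-1}$ involves only the blocks $e\preceq f$ of $T$.
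For $\cT^*$ the order is reversed.
By convexity, conjugating and then erasing the blocks outside $\cE$ defines actions of $B$ on $\cT$ and $\cT^*$, and these preserve the nondegenerate pairing $\tr(\xi T)$.

A \emph{rook matrix} is a $0$--$1$ matrix with at most one $1$ in each row and column.
Let $T[f]$ be the submatrix of $T$ formed by the blocks $e\preceq f$.

\begin{lemma}\label{lem:rook}
\begin{enumerate}
\item The $B$-orbit of $T\in\cT$ contains a rook matrix. If this has $\alpha_e$ ones in block $e$, then
\begin{equation}\label{eq:rank}
 \rank T[f]=\sum_{e\preceq f}\alpha_e\qquad(f\in\cE).
\end{equation}
The \emph{type} $\tp T=\alpha$ gives a bijection from the set of $B$-orbits to $\cD$.
\item For every lower set $I$ of $\cE$, we have $\tp(T+T')(I)\le(\tp T)(I)+(\tp T')(I)$.
\end{enumerate}
The same statements hold for $\cT^*$ with the order reversed.
\end{lemma}
\begin{proof}
(i) The group $B$ contains a product of two full triangular groups, so Gaussian elimination conjugates $T$ to a rook matrix.
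Erasing blocks leaves a rook matrix.
Conjugation preserves $\rank T[f]$, and no erased nonzero block lies below an arrow.
This gives \eqref{eq:rank}, which determines $\alpha$.
The types of rook matrices are the elements of $\cD$, and two rook matrices of the same type differ by permutations of the bases of the $V_c$.

(ii) Let $\hat I$ be the lower set of $\Pi$ generated by $I$.
It suffices to show that $(\tp T)(I)$ is the least rank of a matrix $\hat T\in\Hom(V^+,V^-)$ that agrees with $T$ on $\hat I$.
Both numbers are $B$-invariant, so let $T$ be a rook matrix.
Deleting the ones outside $I$ gives a matrix $\hat T$ of rank $(\tp T)(I)$.
Conversely, apply (i) to any $\hat T$, with $\Pi$ in place of $\cE$.
By \eqref{eq:rank}, its rook form has as many ones as $T$ in each block of $\hat I$, so $\rank\hat T\ge(\tp T)(I)$.
\end{proof}

For $T\in\cT$ we have $1+T\in H$ and $(1+T)(1+T')=1+T+T'$.
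Put $x_T=(1+T)x_0$, and call $\{x_T\mid T\in\cT\}$ the \emph{chart}.
For $f=(c,d)\in\cE$ and $x=(U_l')\in X$, let $W_f(x)$ be the image of $U'_{c_2}\cap F_{c_1}$ in $V/F_{d_1-1}$.
If $f\in\Delta$, this is an $n_c$-dimensional subspace of $F_{c_1}/F_{c_1-1}=V_c\oplus V_d$.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item A point $x$ lies in the chart if and only if $W_e(x)\cap V_d=0$ for all $e=(c,d)\in\Delta$.
\item Any set of at most $q$ points is mapped into the chart by some element of $H$.
\item The codimension of $W_f(x_T)\cap W_f(x_{T'})$ in $W_f(x_T)$ is $\rank(T'-T)[f]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the monotonicity of the second coordinate, $W_f(x_0)$ is the sum of the $V_{c'}$ over the sources $c'$ with $d_1\le c_1'\le c_1$.
The columns of $T[f]$ of level less than $d_1$ vanish, and $W_f(x_T)$ is the graph of $T[f]$ on $W_f(x_0)$.
This proves (iii) and the necessity in (i).

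Suppose that $x=hx_0$ satisfies the condition in (i).
Then the diagonal blocks of $h$ at all sources are invertible, since a source on no Grassmann arrow is alone on its level.
Hence $hV^+=(1+\hat T)V^+$ for some $\hat T\in\Hom(V^+,V^-)$ with $1+\hat T\in H$.
The stabilizer of $V^+$ in $H$ lies in $H_0$, so $x=(1+\hat T)x_0=x_T$, where $T$ is the part of $\hat T$ supported on $\cE$.

A vector space over $\F_q$ is not a union of $q$ proper subspaces, so at most $q$ subspaces of equal dimension have a common complement.
For each $e\in\Delta$, take a common complement of the given subspaces $W_e(x)$ and move it to $V_d$ by an element of $GL(V_c\oplus V_d)\le H$.
Now (i) gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Assume (iii).
By Lemma~\ref{lem:chart}(ii), every orbit on $X\times X$ contains a pair $(x_T,x_{T'})$, and hence also $(x_0,x_{T'-T})$.
The map $T\mapsto x_T$ commutes with $B$, so the orbit depends only on $\tp(T'-T)$.
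Conversely, it determines this type by Lemma~\ref{lem:chart}(iii) and \eqref{eq:rank}.
Thus the relations can be written as $R_\alpha$, $\alpha\in\cD$, where
\begin{equation}\label{eq:rel}
 (x_T,x_{T'})\in R_\alpha\iff\tp(T'-T)=\alpha .
\end{equation}
Since $\tp(-T)=\tp T$, we get (ii), and (ii) implies (i).

Suppose that $(c,d)$ and $(d,d')$ are arrows, and take basis vectors $y\in V_c$, $y'\in V_d$, $y''\in V_{d'}$.
Let $g,g'\in H$ be the elementary maps $y\mapsto y+y'$ and $y'\mapsto y'+y''$.
Then $g'U_{c_2}=U_{c_2}$ and $gU_{c_2}\subseteq U_{d_2}$, so every element of $H_0gH_0g'H_0$ maps $U_{c_2}$ into $U_{d_2}$.
But $g'gy=y+y'+y''\notin U_{d_2}$.
The double cosets of $g$ and $g'$ therefore do not commute, and (i) fails.
\end{proof}

\begin{remark}\label{rem:Wat}
In the arXiv version of \cite{Wat}, the relations on a Borel orbit of subspaces are indexed by the antichains of $\cE$, which gives a generalized wreath product.
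In general that scheme is a proper fusion of $\X$.
On the largest cell of $\Gr_q(4,2)$ there are six antichains and seven orbitals, because a $2\times2$ matrix with a nonzero corner entry can have rank one or two.
\end{remark}

\subsection{Spherical functions and eigenmatrices}
Let $\sR(u,v;j)=\qb uj\qb vj|GL(j,q)|$ be the number of $u\times v$ matrices of rank $j$, and put $\eta(j)=q^{j^2}/|GL(j,q)|$.
We use the following classical data \cite{BCN,Del76,Del78}, in which $0\le j,r\le\min\{u,v\}$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lcccc}
scheme & size & valency & multiplicity & spherical function\\\hline
bilinear forms & $q^{uv}$ & $\sR(u,v;j)$ & $\sR(u,v;r)$ & $\sK_r(j;u,v)$\\
$\Gr_q(u+v,u)$ & $\qb{u+v}u$ & $\eta(j)\sR(u,v;j)$ & $\qb{u+v}r-\qb{u+v}{r-1}$ & $\sH_r(j;u,v)$
\end{tabular}
\end{center}
The $q$-Krawtchouk polynomial $\sK_r$ and the $q$-Hahn polynomial $\sH_r$ are normalized to be $1$ at $j=0$.
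Each has degree exactly $r$ in $q^{-j}$.

The arrows through a vertex form a chain.
For $\alpha,\lambda\in\cD$ and $e=(c,d)$, define
\[
 u_e(\alpha,\lambda)=n_c-\sum_{f\ni c,\ f\prec e}\alpha_f-\sum_{f\ni c,\ f\succ e}\lambda_f ,
\]
and define $v_e(\alpha,\lambda)$ in the same way with $d$ in place of $c$.
We abbreviate these to $u_e,v_e$, and write $u_e^*,v_e^*$ for their values at $(0,\lambda)$.
Let $\mathfrak S_e(\alpha,\lambda)$ be the Grassmann scheme with parameters $u_e,v_e$ if $e\in\Delta$, and the bilinear forms scheme with these parameters otherwise.
Finally, let $\nst(\alpha,\lambda)=\sum\alpha_e\lambda_f$, summed over the pairs $e\prec f$ without a common vertex.

\begin{theorem}\label{thm:eigen}
The primitive idempotents of $\X$ can be written as $E_\lambda$, $\lambda\in\cD$, so that the eigenmatrices are $P_\alpha(\lambda)=k_\alpha\phi_\lambda(\alpha)$ and $Q_\lambda(\alpha)=m_\lambda\phi_\lambda(\alpha)$.
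Here
\begin{equation}\label{eq:phi}
 \phi_\lambda(\alpha)=q^{-\nst(\alpha,\lambda)}
 \prod_{e\in\cE}\frac{\sR(u_e,v_e;\lambda_e)}{\sR(u_e^*,v_e^*;\lambda_e)}
 \prod_{e\notin\Delta}\sK_{\lambda_e}(\alpha_e;u_e,v_e)
 \prod_{e\in\Delta}\sH_{\lambda_e}(\alpha_e;u_e,v_e)
\end{equation}
if $\lambda_e\le\min\{u_e,v_e\}$ for all $e$, and $\phi_\lambda(\alpha)=0$ otherwise.
The valencies $k$ and the multiplicities $m$ satisfy
\begin{equation}\label{eq:km}
 \frac{k_\alpha}{|X|}=\prod_{e\in\cE}\frac{k_{\alpha_e}(\mathfrak S_e(\alpha,0))}{|\mathfrak S_e(\alpha,0)|},\qquad
 \frac{m_\lambda}{|X|}=\prod_{e\in\cE}\frac{m_{\lambda_e}(\mathfrak S_e(0,\lambda))}{|\mathfrak S_e(0,\lambda)|}.
\end{equation}
\end{theorem}

For a shell, \eqref{eq:phi} is Dunkl's formula.
In general the parameter shifts resemble those in the multivariable polynomials of Gasper--Rahman \cite{GR}.
For the proof we take \eqref{eq:phi} as the definition of $\phi_\lambda$, and show that these functions give mutually orthogonal positive semidefinite matrices.
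Let $\bar k_\alpha$ be the number of elements of $\cT$ of type $\alpha$, and $\bar m_\lambda$ the number of elements of $\cT^*$ of type $\lambda$.

\begin{lemma}\label{lem:count}
We have $k_\alpha=\bar k_\alpha\prod_{e\in\Delta}\eta(\alpha_e)$ and $\bar m_\lambda=|\cT|\prod_e q^{-u_e^*v_e^*}\sR(u_e^*,v_e^*;\lambda_e)$, and the first formula in \eqref{eq:km} holds.
\end{lemma}
\begin{proof}
Fill in the blocks of $T$ along a linear extension of $\preceq$.
In counting the choices for the next block $f$, we may use $B$ to make the filled part a rook matrix.
By \eqref{eq:rank}, $\alpha_f$ is then the rank of the part of block $f$ in the $u=u_f(\alpha,0)$ columns and $v=v_f(\alpha,0)$ rows that contain no earlier $1$.
So $\bar k_\alpha/|\cT|$ is the product of the numbers $q^{-uv}\sR(u,v;\alpha_f)$.
Reversing the order gives $\bar m_\lambda$.

The map $x\mapsto(W_e(x))_{e\in\Delta}$ commutes with $H$.
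The group $H$ is transitive on the tuples of subspaces of the given dimensions, and $H_0$ is transitive on those at prescribed distances from $(W_e(x_0))_e$.
By Lemma~\ref{lem:chart}(i), the chart therefore contains the fraction $\prod_{e\in\Delta}\eta(\alpha_e)^{-1}$ of the points in relation $R_\alpha$ with $x_0$, and the fraction $\prod_{(c,d)\in\Delta}q^{n_cn_d}/\qb{n_c+n_d}{n_c}$ of $X$.
Since $T\mapsto x_T$ is injective by \eqref{eq:rel}, both assertions on $k_\alpha$ follow.
\end{proof}

Fix a nontrivial additive character $\chi$ of $\F_q$.
For $T\in\cT$ of type $\alpha$, put
\[
 \omega_\lambda(\alpha)=\frac1{\bar m_\lambda}\sum_{\xi\in\cT^*,\ \tp\xi=\lambda}\chi(\tr\xi T).
\]
These functions are real, and the orthogonality of characters gives
\begin{equation}\label{eq:orth}
 \sum_\alpha\bar k_\alpha\,\omega_\lambda(\alpha)\omega_\mu(\alpha)=\delta_{\lambda\mu}|\cT|/\bar m_\lambda .
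\end{equation}

\begin{lemma}[cf.\ \cite{Thiem}]\label{lem:omega}
The function $\omega_\lambda$ is obtained from the definition of $\phi_\lambda$ by replacing each $\sH$ by $\sK$.
Moreover, if $\lambda_e\le\min\{u_e,v_e\}$ for all $e$, then $\alpha_e\le\min\{u_e,v_e\}$ for all $e$.
\end{lemma}
\begin{proof}
We may average $\chi(\tr\xi T)$ over $\xi=b\xi_0b^{-1}$, where $\xi_0$ is a rook matrix of type $\lambda$ and $b\in B$ is uniformly distributed.
Then $\xi=\sum_py_p\otimes\psi_p$, where $p$ runs over the ones of $\xi_0$, $y_p\in V^+$ and $\psi_p\in(V^-)^*$.
If $p$ lies in block $(c,d)$, then $y_p$ has a \emph{leading} component in $V_c$, uniform components at lower levels and no others.
Likewise $\psi_p$ has a leading component in $V_d^*$, uniform components at higher levels and no others.
At each vertex the leading components form a uniformly chosen linearly independent family.
All these choices are independent.

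Let $T=\sum_rw_r\otimes\zeta_r$ be a rook matrix, with basis vectors $w_r$ and dual basis vectors $\zeta_r$.
Then
\[
 \tr\xi T=\sum_{p,r}\zeta_r(y_p)\,\psi_p(w_r).
\]
Let $r$ lie in block $e$ and $p$ in block $f$.
The corresponding term vanishes unless $e\preceq f$.
We first average over the non-leading coordinates, each of which occurs in at most one term.
A term with $e\prec f$ contributes $q^{-1}$ if $e$ and $f$ have no common vertex.
It imposes the condition $\zeta_r(y_p)=0$ if they have a common source, and the condition $\psi_p(w_r)=0$ if they have a common sink.
Only the terms with $e=f$ remain.

Fix a source $c$, and choose the leading components for the arrows $e\ni c$ in decreasing order.
Suppose that the conditions hold for the arrows before $e$, and let $S$ be the span of the vectors chosen so far.
The $\lambda_e$ vectors of block $e$ are independent modulo $S$.
They must lie in the common kernel $Z\subseteq V_c$ of the $\zeta_r$ belonging to the arrows $f\ni c$ with $f\prec e$.
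We have $S\subseteq Z$, $\dim Z/S=u_e$ and $\dim V_c/S=u_e^*$.
So the condition holds with probability $\qb{u_e}{\lambda_e}/\qb{u_e^*}{\lambda_e}$, whatever the earlier choices were, and the vectors then form a uniform independent family in $Z/S$.
The $\alpha_e$ forms $\zeta_r$ of block $e$ vanish on $S$ and are independent on $Z/S$; in particular $\alpha_e\le u_e$.

The same argument applies at the sinks.
The product of all the probabilities is the first product in \eqref{eq:phi}, or zero if $\lambda_e>\min\{u_e,v_e\}$ for some $e$.
Given the conditions, the contributions of different arrows are independent.
That of $e$ is distributed as the pairing of a fixed $u_e\times v_e$ matrix of rank $\alpha_e$ with a uniform one of rank $\lambda_e$.
The mean of $\chi$ on this pairing is $\sK_{\lambda_e}(\alpha_e;u_e,v_e)$.
\end{proof}

The \emph{affine part} $\lambda^\circ$ of a vector $\lambda$ is obtained by setting its coordinates in $\Delta$ to zero.
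A Grassmann arrow $e$ is minimal.
Hence $u_e=u_e^*$ and $v_e=v_e^*$ depend only on $\sigma=\lambda^\circ$, and $\lambda_e$ occurs in no factor of \eqref{eq:phi} other than those indexed by $e$.
Therefore
\begin{equation}\label{eq:factor}
 \omega_\lambda=\omega_\sigma\prod_{e\in\Delta}\sK_{\lambda_e}(\alpha_e;u_e^*,v_e^*),\qquad
 \phi_\lambda=\omega_\sigma\prod_{e\in\Delta}\sH_{\lambda_e}(\alpha_e;u_e^*,v_e^*).
\end{equation}
For fixed $\sigma$, the tuple $\lambda|_\Delta$ ranges over the box $\Omega_\sigma=\prod_{e\in\Delta}\{0,\dots,\min\{u_e^*,v_e^*\}\}$, and $\omega_\sigma(\alpha)=0$ unless $\alpha|_\Delta\in\Omega_\sigma$.
So the $\omega_\lambda$ and the $\phi_\lambda$ with $\lambda^\circ=\sigma$ are two bases of
\[
 \cV_\sigma=\{\omega_\sigma\cdot G(\alpha|_\Delta)\mid G\text{ an arbitrary function}\}.
\]
By \eqref{eq:orth}, the space of functions on $\cD$ is the direct sum of the $\cV_\sigma$.

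\begin{lemma}\label{lem:psd}
Let $A_\alpha$ be the adjacency matrix of $R_\alpha$. Then $\sum_\alpha\phi_\lambda(\alpha)A_\alpha$ is positive semidefinite.
\end{lemma}
\begin{proof}
We pull the matrix back along the surjection $HV^+\to X$, $hV^+\mapsto hx_0$.
Let $p$ run over the ones of a rook matrix of type $\sigma=\lambda^\circ$, and let $k(p)>l(p)$ be the levels of the source and the sink of its block.
A \emph{frame} consists of vectors $\bar y_p\in F_{k(p)}/F_{k(p)-1}$ and forms $\psi_p\in V^*$ vanishing on $F_{l(p)-1}$.
We require that the $\bar y_p$ with the same $k(p)$ are independent, and that the $\psi_p$ with the same $l(p)$ are independent on $F_{l(p)}$.
A frame is \emph{compatible} with $W\in HV^+$ if each $\bar y_p$ has a representative $y_p\in W$ and each $\psi_p$ vanishes on $W\cap F_{k(p)-1}$.
In that case put $\theta(W)=\chi(\sum_p\psi_p(y_p))$, which does not depend on the representatives.
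Otherwise put $\theta(W)=0$.

We claim that there is a constant $\varkappa>0$ with
\begin{equation}\label{eq:gram}
 \sum_{\text{frames}}\overline{\theta(W)}\,\theta(W')=\varkappa\,\omega_\sigma(\alpha)
\end{equation}
whenever the images of $W,W'$ in $X$ are in relation $R_\alpha$.
Both sides are $H$-invariant.
By the proof of Lemma~\ref{lem:chart}, we may take $W=V^+$ and $W'=(1+\hat T)V^+$ with $1+\hat T\in H$.
For a frame compatible with $V^+$, choose each $y_p$ in the space $V_c$ of its source.
The frame is also compatible with $W'$ exactly when
\[
 \psi_p\hat T(V^+\cap F_{k(p)-1})=0\quad\text{and}\quad\hat Ty_p\in F_{k(p)-1}\qquad\text{for all }p,
\]
and it then contributes $\chi(\sum_p\psi_p(\hat Ty_p))$.

On the other hand, $\omega_\sigma(\alpha)$ is the mean of $\chi(\tr\xi\hat T)$, with $\xi$ as in the proof of Lemma~\ref{lem:omega}, because a nonzero block of $\hat T$ below an arrow is itself an arrow.
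In this mean, averaging over the non-leading components of $y_p$ imposes the first condition above.
Averaging next over the component of $\psi_p$ at level $k(p)$ imposes the second, which is automatic if that level has no sink.
This proves \eqref{eq:gram}, with $\varkappa$ the number of frames compatible with $V^+$.

Now fix a frame and an arrow $e\in\Delta$ of level $k$.
In $F_k/F_{k-1}$, let $Y$ be the span of the $\bar y_p$ with $k(p)=k$, and let $Z$ be the common kernel of the $\psi_p$ with $l(p)=k$.
If $W$ is compatible with the frame and has image $x\in X$, then $W_e(x)$ is the image of $W\cap F_k$, and so $Y\subseteq W_e(x)\subseteq Z$.
Here $\dim W_e(x)/Y=u_e^*$ and $\dim Z/W_e(x)=v_e^*$.
Hence, on the compatible $W$, the kernel $\sH_{\lambda_e}(\alpha_e;u_e^*,v_e^*)$ is pulled back from a positive multiple of a primitive idempotent of $\Gr_q(u_e^*+v_e^*,u_e^*)$.
By the Schur product theorem,
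\[
 \overline{\theta(W)}\,\theta(W')\prod_{e\in\Delta}\sH_{\lambda_e}(\alpha_e;u_e^*,v_e^*)
\]
is positive semidefinite.
Summing over the frames and using \eqref{eq:factor} and \eqref{eq:gram} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigen}]
The spaces $\cV_\sigma$ are mutually orthogonal for the weights $\bar k_\alpha$, and are stable under multiplication by $\prod_{e\in\Delta}\eta(\alpha_e)$.
They are therefore mutually orthogonal for the weights $k_\alpha$.

Fix $\sigma$ and consider the weight $j\mapsto\sum_{\alpha|_\Delta=j}\bar k_\alpha\omega_\sigma(\alpha)^2$ on $\Omega_\sigma$.
By \eqref{eq:orth} and \eqref{eq:factor}, it annihilates every nonconstant product $\prod_{e\in\Delta}\sK_{\lambda_e}$.
So does the weight $\prod_{e\in\Delta}\sR(u_e^*,v_e^*;j_e)$.
Since the products form a basis of the functions on $\Omega_\sigma$, the two weights are proportional.
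Multiplying by $\prod_e\eta(j_e)$, we obtain
\begin{equation}\label{eq:marginal}
 \sum_{\alpha|_\Delta=j}k_\alpha\,\omega_\sigma(\alpha)^2=\kappa_\sigma\prod_{e\in\Delta}\eta(j_e)\sR(u_e^*,v_e^*;j_e),\qquad
 \kappa_\sigma=\prod_{e\notin\Delta}\frac{q^{u_e^*v_e^*}}{\sR(u_e^*,v_e^*;\sigma_e)} .
\end{equation}
The value of $\kappa_\sigma$ comes from \eqref{eq:orth} with $\lambda=\mu=\sigma$ and Lemma~\ref{lem:count}.
The factors on the right of the first equation are the $q$-Hahn weights, so the $\phi_\lambda$ within $\cV_\sigma$ are orthogonal too.

The $|\cD|$ matrices in Lemma~\ref{lem:psd} are thus nonzero, mutually orthogonal, nonnegative combinations of the $|\cD|$ primitive idempotents.
Each must be a multiple of a single idempotent.
As $\phi_\lambda(0)=1$, the $\phi_\lambda$ are the spherical functions.
Finally, $|X|/m_\lambda=\sum_\alpha k_\alpha\phi_\lambda(\alpha)^2$, and \eqref{eq:marginal} gives the second formula in \eqref{eq:km}.
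\end{proof}

\section[Multivariate P- or Q-polynomial association schemes]{Multivariate $P$- or $Q$-polynomial association schemes}\label{sec:def}
In this section, we recall the notions of \cite{BKZZ} and introduce the orders that we use.
A \emph{monomial order} is a total order on $\N^\ell$ that is compatible with addition and has least element $0$.
A \emph{domain} is a subset of $\N^\ell$ that contains the unit vectors and is closed under decreasing coordinates.
The set $\cD$ is a domain.

\begin{definition}[{\cite[Definitions~2.7 and~2.8]{BKZZ}}]
A commutative scheme is \emph{$\ell$-variate $P$-polynomial} on a domain $D\subset\N^\ell$ with respect to a monomial order $\le$ if its adjacency matrices can be labelled by $D$ so that, with $\mathbf A^\beta=\prod_rA_{\epsilon_r}^{\beta_r}$, the following hold for $\alpha\in D$:
\begin{enumerate}
\item $A_\alpha$ is a combination of the $\mathbf A^\beta$ with $\beta\in D$ and $\beta\le\alpha$, in which $\mathbf A^\alpha$ occurs;
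\item each $\mathbf A^{\alpha+\epsilon_r}$ is a combination of the $\mathbf A^\beta$ with $\beta\in D$ and $\beta\le\alpha+\epsilon_r$.
\end{enumerate}
The \emph{$\ell$-variate $Q$-polynomial} property is defined in the same way, with the matrices $|X|E_\alpha$ and the Hadamard product.
\end{definition}

We write $p_{\alpha\beta}^\gamma$ for the intersection numbers and $q_{\alpha\beta}^\gamma$ for the Krein parameters.
In a symmetric scheme, the vanishing of either number is unaffected by permuting the three indices.

\begin{lemma}[{\cite[Propositions~2.15 and~2.16]{BKZZ}}]\label{lem:criterion}
A labelling by a domain $D$ is a $P$-polynomial structure with respect to $\le$ if and only if, for all $r$ and all $\alpha\in D$,
\[
 p_{\epsilon_r\alpha}^\gamma\ne0\ \Longrightarrow\ \gamma\le\alpha+\epsilon_r,\qquad\qquad
 \alpha+\epsilon_r\in D\ \Longrightarrow\ p_{\epsilon_r\alpha}^{\alpha+\epsilon_r}\ne0 .
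\]
The same conditions on the Krein parameters characterize $Q$-polynomial structures.
\end{lemma}

We call a monomial order on $\N^\cE$ \emph{decreasing} if $e\prec f$ implies $\epsilon_e>\epsilon_f$, and \emph{increasing} if $e\prec f$ implies $\epsilon_e<\epsilon_f$.
A linear extension of $\preceq$ gives lexicographic and graded lexicographic orders of both kinds.

\begin{lemma}\label{lem:Hall}
Let $\gamma,\beta\in\N^\cE$. If $\gamma(I)\le\beta(I)$ for all lower sets $I$, then $\gamma\le\beta$ in every decreasing order.
The same holds for upper sets and increasing orders.
\end{lemma}
\begin{proof}
Regard $\gamma$ and $\beta$ as multisets of arrows.
By Hall's theorem, there is an injection from $\gamma$ to $\beta$ that sends each $f$ to some $e\preceq f$.
Add the inequalities $\epsilon_f\le\epsilon_e$, and use $0\le\epsilon_e$ for the unmatched elements of $\beta$.
\end{proof}

\section[The multivariate P-polynomial structure]{The multivariate $P$-polynomial structure}\label{sec:P}
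In this section, we read off the intersection numbers that we need from sums of matrices in the chart.

\begin{theorem}\label{thm:P}
If $\X$ is commutative, then it is $M$-variate $P$-polynomial on $\cD$ with respect to every decreasing monomial order.
\end{theorem}

\begin{lemma}\label{lem:P}
If $T,T',T+T'\in\cT$ have types $\alpha,\beta,\gamma$, then $p_{\alpha\beta}^\gamma>0$.
Conversely, if $p_{\alpha\beta}^\gamma>0$, then such matrices exist over $\F_{q^2}$.
\end{lemma}
\begin{proof}
For the first statement, apply \eqref{eq:rel} to $x_0$, $x_T$ and $x_{T+T'}$.
For the second, take three points with mutual relations $\alpha,\beta,\gamma$, and extend scalars to $\F_{q^2}$.
The relations do not change, since they are determined by the dimensions in Lemma~\ref{lem:chart}(iii).
As $q^2\ge3$, the three points can now be moved into the chart, where \eqref{eq:rel} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
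If $p_{\alpha\beta}^\gamma\ne0$, then Lemmas~\ref{lem:P} and~\ref{lem:rook}(ii) give
\begin{equation}\label{eq:Psupp}
 \gamma(I)\le\alpha(I)+\beta(I)\qquad\text{for every lower set }I,
\end{equation}
and so $\gamma\le\alpha+\beta$ by Lemma~\ref{lem:Hall}.
If $\alpha+\beta\in\cD$, a rook matrix of this type is a sum of rook matrices of types $\alpha$ and $\beta$, so $p_{\alpha\beta}^{\alpha+\beta}>0$.
Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section[The multivariate Q-polynomial structure]{The multivariate $Q$-polynomial structure}\label{sec:Q}
In this section, we compare the Krein parameters with sums of matrices in $\cT^*$.
Let $\bar q_{\lambda\mu}^\nu$ be the probability that the sum of two independent uniform elements of $\cT^*$ of types $\lambda$ and $\mu$ has type $\nu$.
Then
\begin{equation}\label{eq:products}
 \omega_\lambda\omega_\mu=\sum_\nu\bar q_{\lambda\mu}^\nu\,\omega_\nu,\qquad
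 \phi_\lambda\phi_\mu=\sum_\nu\frac{m_\nu}{m_\lambda m_\mu}\,q_{\lambda\mu}^\nu\,\phi_\nu .
\end{equation}
Write $\lambda'\trianglelefteq\lambda$ if the two vectors have the same affine part and $\lambda'_e\le\lambda_e$ for all $e\in\Delta$.

\begin{lemma}\label{lem:Q}
\begin{enumerate}
\item If $q_{\lambda\mu}^\nu\ne0$, then $\bar q_{\lambda'\mu'}^{\nu'}>0$ for some $\lambda'\trianglelefteq\lambda$, $\mu'\trianglelefteq\mu$ and $\nu'\trianglerighteq\nu$. Consequently,
\begin{equation}\label{eq:Qsupp}
 \nu(I)\le\lambda(I)+\mu(I)\qquad\text{for every upper set }I .
\end{equation}
\item If $\bar q_{\lambda\mu}^\nu>0$, then $q_{\lambda\mu}^{\nu'}\ne0$ for some $\nu'\trianglerighteq\nu$. If also $|\nu|=|\lambda|+|\mu|$, then $\nu'=\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\sH_r$ and $\sK_r$ both have degree $r$ in $q^{-j}$, equation \eqref{eq:factor} gives
\[
 \phi_\lambda=\sum_{\lambda'\trianglelefteq\lambda}t_{\lambda\lambda'}\,\omega_{\lambda'},\qquad t_{\lambda\lambda}\ne0,
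\]
and the inverse expansion has the same triangular form.
Expand $\phi_\lambda\phi_\mu$ in the $\omega$'s by \eqref{eq:products}, and then convert back.
This proves the first statement of (i), and \eqref{eq:Qsupp} follows from Lemma~\ref{lem:rook}(ii) for $\cT^*$.

The matrix $(\phi_\lambda(\tp(T'-T)))_{T,T'}$ is a positive multiple of a principal submatrix of $E_\lambda$.
So $T\mapsto\phi_\lambda(\tp T)$ has nonnegative Fourier coefficients on the group $\cT$, which means that all $t_{\lambda\lambda'}\ge0$.
The coefficient of $\omega_\nu$ in $\phi_\lambda\phi_\mu$ is therefore at least $t_{\lambda\lambda}t_{\mu\mu}\bar q_{\lambda\mu}^\nu$.
If this is positive, some $\phi_{\nu'}$ with $\nu'\trianglerighteq\nu$ occurs in $\phi_\lambda\phi_\mu$.
The last assertion follows from \eqref{eq:Qsupp} with $I=\cE$.
\end{proof}

\begin{theorem}\label{thm:Q}
If $\X$ is commutative, then it is $M$-variate $Q$-polynomial on $\cD$ with respect to every increasing monomial order.
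\end{theorem}
\begin{proof}
By \eqref{eq:Qsupp} and Lemma~\ref{lem:Hall}, $q_{\lambda\mu}^\nu\ne0$ implies $\nu\le\lambda+\mu$.
If $\lambda+\mu\in\cD$, splitting a rook matrix shows that $\bar q_{\lambda\mu}^{\lambda+\mu}>0$, and then $q_{\lambda\mu}^{\lambda+\mu}\ne0$ by Lemma~\ref{lem:Q}(ii).
Now apply Lemma~\ref{lem:criterion}.
\end{proof}

\section{The number of variables and the monomial orders}\label{sec:sharp}
In this section, we show that Theorems~\ref{thm:P} and~\ref{thm:Q} are sharp.
Let $\ell_P(\X)$ be the least $\ell$ for which $\X$ is $\ell$-variate $P$-polynomial, over all labellings, domains and orders; this is the essential variate of \cite{BKZZ}.
Define $\ell_Q(\X)$ likewise.

\begin{definition}\label{def:thick}
The scheme $\X$ is \emph{thick} if $n_c\ge2$ at both ends of every affine arrow and at one or both ends of every Grassmann arrow.
\end{definition}

\begin{theorem}\label{thm:sharp}
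Let $\X$ be commutative and thick.
\begin{enumerate}
\item The labelling $(A_\alpha)_{\alpha\in\cD}$ is $P$-polynomial exactly for the decreasing orders, and $(E_\lambda)_{\lambda\in\cD}$ is $Q$-polynomial exactly for the increasing orders.
\item $\ell_P(\X)=\ell_Q(\X)=M$.
\end{enumerate}
\end{theorem}

We treat both sides together.
On the $P$-side, let $\alpha*\beta=\{\gamma\mid p_{\alpha\beta}^\gamma\ne0\}$, let $\sqsubseteq$ be the reverse of $\preceq$, and take matrices in $\cT$.
On the $Q$-side, let $\alpha*\beta=\{\gamma\mid q_{\alpha\beta}^\gamma\ne0\}$, let $\sqsubseteq$ be $\preceq$, and take matrices in $\cT^*$.
For arrows $e\sqsubseteq f$, put $\gamma(e,f)=\epsilon_e$ if they have a common vertex, which includes the case $e=f$.
Otherwise put $\gamma(e,f)=\epsilon_{e'}+\epsilon_{e''}$, where $e'$ and $e''$ join the source of one of $e,f$ to the sink of the other.
They are arrows by convexity, and they are incomparable.
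In both cases $e$ is the $\sqsubseteq$-infimum of the support of $\gamma(e,f)$.

\begin{lemma}\label{lem:square}
Let $\X$ be thick, and let $g\in\cD$, $g_f>0$ and $e\sqsubseteq f$. Each of the following is the type of a sum of two matrices of type $g$:
\begin{enumerate}
\item $\gamma(e,f)$;
\item $\epsilon_e+\epsilon_f$, if $e$ and $f$ have exactly one common vertex;
\item $2\epsilon_f$, if $f$ is affine.
\end{enumerate}
\end{lemma}
\begin{proof}
Write a rook matrix of type $g$ as $T=T_0+w\otimes\zeta$, with $w\otimes\zeta$ in block $f$.
Let $w'\ne w$ be a basis vector and $\zeta'\ne\zeta$ a dual basis vector at the corresponding ends of $e$, whenever these exist.
The substitutions $w\mapsto w+w'$ and $\zeta\mapsto\zeta+\zeta'$ come from $B$ and fix $T_0$.
Applying one or both of them to $T$, and then adding $-T$, gives
\[
 w'\otimes\zeta,\qquad w\otimes\zeta',\qquad w'\otimes\zeta+(w+w')\otimes\zeta' .
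\]
The last matrix is the image of the rook matrix $w'\otimes\zeta+w\otimes\zeta'$ under the first substitution.
This yields all the listed types, where we take $e=f$ for (iii).
The required $w'$ and $\zeta'$ exist by thickness, since a vertex on two arrows lies on an affine arrow.
\end{proof}

\begin{lemma}\label{lem:Gsquare}
Suppose that $e\in\Delta$ has a common vertex with an arrow in the support of $g\in\cD$, possibly $e$ itself.
Then $q_{gg}^{r\epsilon_e}\ne0$ for some $r\ge1$.
\end{lemma}
\begin{proof}
Let $e=(c,d)$, $u=u_e(0,g)$ and $v=v_e(0,g)$.
We have $\phi_{r\epsilon_e}(\alpha)=\sH_r(\alpha_e;n_c,n_d)$.
By \eqref{eq:factor} and \eqref{eq:marginal}, $q_{gg}^{r\epsilon_e}$ is a positive multiple of $\sum_j\rho(j)\sH_r(j;n_c,n_d)$, where
\[
 \rho(j)=\eta(j)\sR(u,v;j)\,\sH_{g_e}(j;u,v)^2 .
\]
Suppose that this sum vanishes for all $r\ge1$.
Since $\rho(0)=1$, the numbers $\rho(j)$ are then the valencies of $\Gr_q(n_c+n_d,n_c)$.
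Summing over $j$ gives $\qb{u+v}u/m=\qb{n_c+n_d}{n_c}$, where $m$ is the $g_e$-th multiplicity of $\Gr_q(u+v,u)$.
This is impossible: either $g_e>0$ and $m>1$, or one of the inequalities $u\le n_c$, $v\le n_d$ is strict.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Let $f$ cover $e$ in $\sqsubseteq$.
By convexity they have a common vertex.
Lemma~\ref{lem:square}(ii), together with Lemma~\ref{lem:P} or Lemma~\ref{lem:Q}(ii), gives $\epsilon_e+\epsilon_f\in\epsilon_f*\epsilon_f$.
So Lemma~\ref{lem:criterion} forces $\epsilon_e+\epsilon_f\le2\epsilon_f$, that is, $\epsilon_e<\epsilon_f$.
The converse is Theorems~\ref{thm:P} and~\ref{thm:Q}.

(ii) Take any $\ell$-variate structure.
Its unit vectors label $\ell$ elements $g\in\cD$, which we call \emph{generators}.
We write all labels as monomials in variables $\mathsf x_g$, and let $[\mathsf m]\in\cD$ be the element with label $\mathsf m$.
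The argument passes through a chain of quotients, in the spirit of \cite{HK}.

Let $J\ne\cE$ be a lower set for $\sqsubseteq$, and let $\bar\alpha$ denote the restriction of $\alpha$ to $\cE\setminus J$.
Suppose that $\gamma\in\alpha*\beta$ and $\bar\beta=0$.
Then also $\alpha\in\gamma*\beta$, so \eqref{eq:Psupp} or \eqref{eq:Qsupp} gives $\gamma(I)=\alpha(I)$ for all $\sqsubseteq$-upper sets $I\subseteq\cE\setminus J$.
Hence $\bar\gamma=\bar\alpha$.
Since $[\mathsf x_h\mathsf m]\in h*[\mathsf m]$ whenever $\mathsf x_h\mathsf m$ is a label, we conclude:
\begin{equation}\label{eq:delete}
 \text{deleting from $\mathsf m$ the variables $\mathsf x_h$ with $\bar h=0$ does not change }\overline{[\mathsf m]}.
\end{equation}
In particular, some generator $g$ has $\bar g\ne0$.
Choose it with $\mathsf x_g$ least.
Let $J'$ be the set of arrows outside $J$ that are $\sqsubseteq$ some arrow in the support of $g$.
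Then $J'$ is nonempty and convex, and $J\cup J'$ is a lower set.
Let $n$ be the number of generators supported on $J\cup J'$ but not on $J$.
We claim that $n\ge|J'|$.
Starting from $J=\emptyset$ and repeating, this gives $\ell\ge M$.

As $n\ge1$, we may assume $|J'|\ge2$.
Let $S$ be the set of nonzero restrictions $\bar\gamma$ with $\gamma\in(g*g)\cup\{g\}$.
These are supported on $J'$, by \eqref{eq:Psupp} or \eqref{eq:Qsupp}.
The label of each such $\gamma$ is at most $\mathsf x_g^2$.
After the deletion in \eqref{eq:delete}, it is still at most $\mathsf x_g^2$, and all its variables are at least $\mathsf x_g$.
So it is $1$, a single variable, or $\mathsf x_g^2$.
Hence $|S|\le n+1$, and it remains to show that $|S|\ge|J'|+1$.
For each $e\in J'$, choose $f(e)\sqsupseteq e$ in the support of $g$.
The vectors $\gamma_e=\gamma(e,f(e))$ are distinct and supported on $J'$.

\smallskip\noindent\textbf{The $P$-side.}
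All $\gamma_e$ lie in $S$, by Lemmas~\ref{lem:square} and~\ref{lem:P}.
If $J'$ is an antichain, then $\bar g$ has support $J'$ and is a further element of $S$.
Otherwise some maximal $f\in J'$ covers some $e\in J'$.
Then $g_f>0$, and $\epsilon_e+\epsilon_f$ is a further element.

\smallskip\noindent\textbf{The $Q$-side.}
If $\gamma_e$ is supported on affine arrows, then $S$ has an element with affine part $\gamma_e$, by Lemmas~\ref{lem:square} and~\ref{lem:Q}(ii).
Otherwise $\gamma_e=\epsilon_e$ with $e\in\Delta$, because Grassmann arrows are minimal, and $S$ contains a multiple of $\epsilon_e$ by Lemma~\ref{lem:Gsquare}.
This gives $|J'|$ distinct elements.
If $J'\subseteq\Delta$, then $\bar g$ has support $J'$ and is a further element.
Otherwise some affine $f\in J'$ has $g_f>0$, and $S$ has a further element with affine part $2\epsilon_f$.
\end{proof}

\begin{corollary}\label{cor:shell}
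Let $a\le N/2$ and $1\le i\le a-1$. The shell $X_i$ of $\Gr_q(N,a)$ has $\ell_Q=3$.
It has $\ell_P=3$ if $i\ge2$, and $\ell_P=2$ if $i=1$.
\end{corollary}
\begin{proof}
For $i\ge2$ the shell is thick.
Let $i=1$, and write $\epsilon_r=\epsilon_{e_r}$ in the notation of Remark~\ref{rem:shell}.
Then $\cD=\{0,\epsilon_3\}\cup S$, where $S=\{\epsilon_1,\epsilon_2,\epsilon_1+\epsilon_2\}$.

On the $P$-side, label $0,\epsilon_1,\epsilon_3,\epsilon_2,\epsilon_1+\epsilon_2$ by $1,\mathsf x,\mathsf x^2,\mathsf y,\mathsf x\mathsf y$, and use the lexicographic order with $\mathsf y>\mathsf x$.
By \eqref{eq:Psupp}, multiplication by $A_{\epsilon_1}$ preserves the second coordinate, and this gives the inequalities in Lemma~\ref{lem:criterion} for $\mathsf x$.
Those for $\mathsf y$ hold because $\mathsf x\mathsf y$ is the largest label.
Also $\epsilon_1+\epsilon_2\in\epsilon_1*\epsilon_2$, and $\epsilon_3\in\epsilon_1*\epsilon_1$ by a single substitution as in Lemma~\ref{lem:square}.
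So $\ell_P\le2$.
By \eqref{eq:Psupp}, a single generator would have to be $g=\epsilon_1+\epsilon_2$.
Two points are in relation $R_g$ exactly when both $W_{e_1}$ and $W_{e_2}$ differ, and these subspaces range independently over sets of size at least three.
Hence $g*g$ contains $\epsilon_1$ and $\epsilon_2$, which cannot both have label $\mathsf x_g^2$.
Thus $\ell_P=2$.

On the $Q$-side, $\phi_{\epsilon_3}$ vanishes on $S$ by Theorem~\ref{thm:eigen}.
So $\phi_\mu\phi_{\epsilon_3}=\phi_{\epsilon_3}$ for $\mu\in S$, which gives $\mu*\epsilon_3=\{\epsilon_3\}$ and $S\subseteq\epsilon_3*\epsilon_3$.
By \eqref{eq:Qsupp}, $\epsilon_3$ must be a generator, say with variable $\mathsf y$.
The three labels of $S$ are at most $\mathsf y^2$, so there is another generator $g\in S$, say with variable $\mathsf x$.
Suppose that there is no third.
Since $g*\epsilon_3=\{\epsilon_3\}$, the monomial $\mathsf x\mathsf y$ is not a label.
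So at least two elements of $S$ are labelled by powers of $\mathsf x$, and \eqref{eq:Qsupp} forces $g=\epsilon_1+\epsilon_2$.
By Lemma~\ref{lem:Gsquare}, $g*g$ contains $\epsilon_1$ and $\epsilon_2$.
Their labels have degree at least two and are at most $\min\{\mathsf x^2,\mathsf y^2\}$, so they coincide.
This is a contradiction.
\end{proof}

\section[Polyhedral Leonard pairs]{Polyhedral $A_M$-Leonard pairs}\label{sec:Leonard}
In this section, we determine when the recurrences of $\X$ follow a root system of type $A_M$.

\begin{definition}[{\cite[Definition~6.2]{Zhu}}]
Let a symmetric scheme have $M$-variate $P$- and $Q$-polynomial structures on the same domain $\cD$, the set of lattice points of a polytope.
They are \emph{of polyhedral type $A_M$} if there are linearly independent $\beta_1,\dots,\beta_M\in\Z^M$ such that
\[
 \Phi=\{\pm(\beta_j+\beta_{j+1}+\dots+\beta_k)\mid1\le j\le k\le M\}
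\]
contains the unit vectors, and $\gamma-\alpha\in\Phi\cup\{0\}$ whenever $p_{\epsilon_r\alpha}^\gamma\ne0$ or $q_{\epsilon_r\alpha}^\gamma\ne0$.
\end{definition}

By \cite[Theorem~6.3]{Zhu}, such structures give a \emph{polyhedral $A_M$-Leonard pair} over $\C$.
This consists of two $M$-dimensional spaces, each made of commuting diagonalizable operators, which together act irreducibly.
The common eigenspaces of each space are lines indexed by $\cD$, and the other space shifts their indices only by elements of $\Phi\cup\{0\}$.
Both families of lines are orthogonal for one nondegenerate symmetric bilinear form.

\begin{theorem}\label{thm:Leonard}
Let $\X$ be commutative. The structures in Theorems~\ref{thm:P} and~\ref{thm:Q} are of polyhedral type $A_M$ if and only if the underlying graph of $\Gamma$ is a forest.
In that case $\X$ carries a polyhedral $A_M$-Leonard pair.
\end{theorem}

A \emph{signed path} is a vector $\pm(\epsilon_{f_1}-\epsilon_{f_2}+\epsilon_{f_3}-\cdots)$, where $f_1,f_2,\dots$ are the successive edges of a path in the underlying graph of $\Gamma$.

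\begin{lemma}\label{lem:path}
Let $\Gamma$ be a forest, and let $T,T'$ both lie in $\cT$ or both in $\cT^*$.
If $\tp(T'-T)=\epsilon_f$, then $\delta=\tp T'-\tp T$ is zero or a signed path.
\end{lemma}
\begin{proof}
By symmetry we consider $\cT$.
Using $B$, assume that $T$ and $T'$ differ in a single entry, which lies in block $f$.
For $h\in\cE$ put
\[
 \rho(h)=\rank T'[h]-\rank T[h]=\sum_{e\preceq h}\delta_e .
\]
This vanishes unless $h\succeq f$, and hence so does $\delta_h$.
By convexity, two comparable arrows without a common vertex would lie on a cycle of length four.
So the arrows $h\succeq f$ form two chains starting at $f$, one through each end of $f$.

Along one chain, $T[h]$ grows by adding columns.
Let $z,z'$ be the two versions of the column that differs, and let $S_h$ be the span of the other columns.
Then $\rho(h)$ is the difference of the indicators of $z'\notin S_h$ and $z\notin S_h$.
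Both indicators are nonincreasing, so up to sign $\rho$ is the indicator of an interval of the chain.
Thus the restriction of $\delta$ to the chain is $0$, $\pm\epsilon_h$ or $\pm(\epsilon_h-\epsilon_{h'})$.
The same holds for the other chain, with rows in place of columns.

If $\rho(f)\ne0$, both restrictions involve $f$, and they join to a signed path.
If $\rho(f)=0$, then $T[f]$ and $T'[f]$ have equal rank and differ by a matrix of rank one, so they have the same column space or the same row space.
Then $\delta$ vanishes on one of the two chains, and the assertion follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Leonard}]
Let $\Gamma$ be a forest.
Identifying one source from each component gives a tree with vertices $o_0,\dots,o_M$.
The map $\epsilon_{(c,d)}\mapsto d-c$ is an isomorphism from $\Z^\cE$ onto the lattice of integer combinations of these vertices with sum zero.
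Let $\beta_j$ be the preimage of $o_j-o_{j-1}$.
Then $\Phi$ is the preimage of the set of differences of distinct vertices, so it contains every signed path.
Lemmas~\ref{lem:P} and~\ref{lem:path} now give the condition on the intersection numbers.

Let $q_{\epsilon_f\lambda}^\nu\ne0$ and $\delta=\nu-\lambda$.
Suppose first that $\delta^\circ\ne0$.
Apply Lemmas~\ref{lem:Q}(i) and~\ref{lem:path} to $q_{\epsilon_f\lambda}^\nu$ and to $q_{\epsilon_f\nu}^\lambda$.
We obtain signed paths $\delta^\pm$ with $\delta^-\trianglelefteq\delta\trianglelefteq\delta^+$.
Both contain, with the same signs, the shortest path $\pi$ through the support of $\delta^\circ$.
Since Grassmann arrows are disjoint, each of $\delta^\pm$ arises from $\pi$ by possibly appending, at either end, the unique Grassmann arrow there, with a forced sign.
Every integer vector between $\delta^-$ and $\delta^+$ has the same form, so $\delta$ is a signed path.

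Suppose next that $\delta^\circ=0$, and put $\sigma=\lambda^\circ$.
By \eqref{eq:Qsupp} with $I=\cE$, the component of $\phi_{\epsilon_f}\phi_\sigma$ in $\cV_\sigma$ has the form $\phi_\sigma\cdot(t_0+\sum_{e\in\Delta}t_eq^{-\alpha_e})$.
Multiplication by a function of $\alpha|_\Delta$ preserves every summand $\cV_{\sigma'}$.
By \eqref{eq:factor}, the component of $\phi_{\epsilon_f}\phi_\lambda$ in $\cV_\sigma$ is therefore $\phi_\lambda\cdot(t_0+\sum_{e\in\Delta}t_eq^{-\alpha_e})$.
The three-term recurrence of the $q$-Hahn polynomials shows that $\delta$ is $0$ or $\pm\epsilon_e$ with $e\in\Delta$.
Thus the structures are of polyhedral type $A_M$.

Conversely, suppose that $\Gamma$ has a cycle.
Let $c$ be its source of least level, and let $d,d'$ be the neighbours of $c$ on the cycle, with $d_1<d_1'$.
Let $c'$ be the other neighbour of $d$ on the cycle.
Then $(c,d')\prec(c',d)$, so by convexity $\{c,c'\}\times\{d',d\}$ is a $2\times2$ array of arrows.
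Choose a basis vector at each of the four vertices.
Let $I_{jk}\in\cT$ be the resulting matrix units and $\epsilon_{jk}$ their types, numbered so that $I_{11}$ lies in the least block.
The following pairs differ by a matrix of rank one:
zero and a matrix unit; two matrix units in one row or column; and
\[
 (I_{12}+I_{21},\ I_{11}+I_{12}),\qquad(I_{11}+I_{22},\ I_{12}+I_{22}),\qquad(I_{11}+I_{22},\ I_{21}+I_{22}).
\]
By Lemma~\ref{lem:P}, $\Phi$ would contain the four vectors $\epsilon_{jk}$, four of their differences, and
\[
 \epsilon_{12}+\epsilon_{21}-\epsilon_{11},\qquad\epsilon_{11}+\epsilon_{22}-\epsilon_{12},\qquad\epsilon_{11}+\epsilon_{22}-\epsilon_{21}.
\]
This gives eleven pairs of opposite roots in a subspace of dimension four.
But the roots of $A_M$ in such a subspace form a sum of systems of type $A$ of total rank at most four, and this has at most ten pairs.
\end{proof}

Every $M$ occurs.
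For example, if $s=M+1$, then the complements of $F_1$ form an orbit whose graph is a star with $M$ edges.

\section{Concluding remarks}
For parabolic orbits of flags in $\F_q^N$, commutativity is the only obstruction to multivariate $P$- and $Q$-polynomial structures with one variable for each arrow of $\Gamma$.
The same graph gives the eigenmatrices and decides whether the structures are of polyhedral type $A_M$.

We have not determined $\ell_P$ and $\ell_Q$ for all orbits that are not thick.
The shell $X_1$ shows that some hypothesis is needed in Theorem~\ref{thm:sharp}(ii), and that the two numbers can differ.
We also leave open the corresponding classification for the other finite groups of Lie type.

\end{document}
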